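# A martingale proof of the strong Borel–Cantelli criterion for random intermittent maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang recently determined when the number of visits of an iid random Liverani–Saussol–Vaienti orbit to shrinking targets $[0,u_n]$ is asymptotic to its mean, almost surely and in $L^1$. He also found the exact lower envelope at the critical scale. We give a short proof of the whole theorem, with no spectral theory and no mixing estimate. We condition on the symbolic past and change time so that the compensator of the count becomes asymptotically deterministic. The proof also removes Wang's regular-variation hypothesis on the parameter law.

## 1. Introduction

### Setting

For $s>0$, the LSV map [LSV] is
$$T_s(x)=x(1+(2x)^s)\ \text{ on }[0,\tfrac12],\qquad T_s(x)=2x-1\ \text{ on }(\tfrac12,1].$$
Let $\pi$ be a probability on $(0,B]$, with $B<\infty$. Let $\omega=(s_n)_{n\in\mathbb Z}$ have law $\mathbb P=\pi^{\mathbb Z}$, let $\sigma$ be the shift, and put $X_{n+1}=T_{s_n}(X_n)$.

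Under $\mathbf P$, the point $X_0$ is uniform on $(0,1]$ and independent of $\omega$. Thus "almost surely" means for almost every environment and Lebesgue-almost every point.

**Proposition 1.** *An absolutely continuous stationary probability $\bar\mu=h\,dx$ exists if and only if $\pi((0,1))>0$. It is then unique, and $h$ is positive, continuous and nonincreasing on $(0,1]$. There are also probabilities $\mu_\omega=h_\omega dx$ with positive densities, depending only on $(s_n)_{n<0}$, such that $(T_{s_0})_*\mu_\omega=\mu_{\sigma\omega}$ and $\mathbb Eh_\omega=h$.*

This is known [BQT, W], but we include a proof. Write $\bar{\mathbf P}$ for the law under which $X_0\sim\bar\mu$ is independent of $(s_n)_{n\ge0}$.

Suppose now that $\alpha=\min\operatorname{supp}\pi\in(0,1)$. Let $u_n>0$ satisfy $u_n\sim cn^{-g}L(n)$, where $c>0$, $0<g\le1$ and $L$ is slowly varying. The radii need not be monotone. Put
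$$C_N=\sum_{n=1}^N\mathbf 1\{X_n\le u_n\},\qquad M_N=\sum_{n=1}^N\bar\mu[0,u_n],\qquad Q_N=\sum_{n=1}^N\mu_{\sigma^n\omega}[0,u_n],$$
$$I_n=nu_n,\qquad r=1/\alpha,\qquad \rho=1-g(1-\alpha),\qquad \gamma=h(1/2)/2 .$$
The mean drift and the associated escape time are
$$a(x)=\int(2x)^s\,d\pi(s),\qquad \Phi(x)=\int_x^1\frac{dy}{y\,a(y)}.$$
Let $G=\Phi^{-1}$ and $w(u)=\int_{\Phi(u)}^\infty G(y)\,dy$. Finally, put
$$\Lambda(\eta)=\int_0^\infty\frac{1-e^{-(r-1)\eta z}}{z(1+z)^r}\,dz,\qquad h_r(x)=\sup_{\eta\ge0}\{\Lambda(\eta)-\eta x\}.$$

The derivative $\Lambda'$ decreases strictly from $1$ to $0$. The function $h_r(\Lambda'(\eta))=\Lambda(\eta)-\eta\Lambda'(\eta)$ increases strictly from $0$ to $\infty$, because $\Lambda''<0$, $\eta\Lambda'\le1$ and $\Lambda\to\infty$. So the equation
$$r\gamma c\,h_r(d(c))=1$$
defines an increasing homeomorphism $d:[0,\infty]\to[0,1]$, with $d(0)=0$ and $d(\infty)=1$.

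### Results

**Theorem A.** *In this setting the following hold.*

**(i)** *Almost surely, $\mu_\omega[0,u]\sim\bar\mu[0,u]\sim\gamma w(u)$ as $u\downarrow0$, and $Q_N\sim M_N\sim\gamma Nw(u_N)/\rho$.*

**(ii)** *Let $\Sigma=\sum_nG(M_n)$, which is finite when $g<1$. Almost surely:*

- *if $\Sigma<\infty$, then $C_N/M_N\to1$;*
- *if $\Sigma=\infty$ and $\sum u_n=\infty$, then $\limsup C_N/M_N=\infty$;*
- *if $\sum u_n<\infty$, then $C_N$ is bounded.*

*In particular, the strong law holds if and only if $\Sigma<\infty$.*

**(iii)** *Let $g=1$, and let $c_-$ and $c_+$ be the lower and upper limits of $I_n/\log\log n$. Almost surely,*
$$d(c_-)\le\liminf C_N/M_N\le d(c_+).$$
*If $I_n\not\to\infty$, this lower limit is $0$.*

**(iv)** *$C_N/M_N\to1$ in $L^1(\bar{\mathbf P})$ if and only if $I_n\to\infty$.*

**(v)** *Suppose in addition that*
$$\pi([\alpha,\alpha+t])\sim C_0t^{\kappa_0}L_0(1/t)\quad(t\downarrow0),\tag{RV}$$
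*with $C_0>0$, $\kappa_0\ge0$ and $L_0$ slowly varying. Put $b(v)=v^{\kappa_0}/L_0(v)$ and $C_*=\gamma/[2^\alpha C_0\Gamma(\kappa_0+1)(1-\alpha)]$. Then*
$$\gamma w(u)\sim C_*u^{1-\alpha}b(\log(1/u)),\qquad M_N\sim\frac{C_*c^{1-\alpha}g^{\kappa_0}}{\rho}N^\rho L(N)^{1-\alpha}b(\log N),$$
*and $\Sigma<\infty$ if and only if $\sum_nn^{-1}I_n^{-(1-\alpha)/\alpha}<\infty$.*

We also reprove Wang's companion theorem. It is not used for Theorem A.

**Theorem B.** *Assume only $\pi((0,1))>0$. Let $d_0>0$, and let $A_n\subset[d_0,1]$ be intervals with $\sum|A_n|=\infty$. Almost surely,*
$$\sum_{n\le N}\mathbf 1_{A_n}(X_n)\sim\sum_{n\le N}\mu_{\sigma^n\omega}(A_n)\sim\sum_{n\le N}\bar\mu(A_n).$$

### Previous work and what is new

For a single map, Kim [K] showed that divergent invariant mass does not force infinitely many visits, and Gouëzel [G] showed that divergent length does. Frolov [F] proved the strong law away from $0$. For decreasing radii, Dedecker, Merlevède and Rio [DMR] proved $L^1$ convergence when $I_n\to\infty$, and the strong law when $\sum n^{-1}I_n^{-(1-\alpha)}<\infty$.

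The best previous result is Wang's main theorem [W, Theorem 1.2], which assumes (RV). To my knowledge, his is the only previous proof. Theorem A contains all of it:

- By (i), $Q_N$ may replace $M_N$ in the almost sure statements.
- His integral test is the integral form of the series in (v).
- His lower-envelope statements are the cases $c_+=0$, $c_-=\infty$, $c_->0$, $c_+<\infty$ and $c_-=c_+$ of (iii).

His Theorem 1.3 is also a special case, and Proposition 1 with Theorem B is his Theorem 1.1. We do not treat his other results.

The main contribution is the simpler proof.

| Ingredient in [W] | Replacement here |
|---|---|
| Spectral gap on $BV$ and operator renewal theory | Monotone densities and a zero–one law |
| Two inverse-orbit profiles and an integrable random envelope | One application of Azuma's inequality (Lemma 2) |
| Coboundary decomposition and covariance bounds for excursion counts | One conditional tail formula (Lemma 4) |
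| Spectral perturbation and ordered products of weighted operators | A time change and optional stopping (Lemmas 5 and 6) |
| An occupation limit theorem, used for the $L^1$ criterion | Chernoff's and Jensen's inequalities |

The removal of (RV) and the quantitative two-sided bound in (iii) are also new.

Several ideas are borrowed. The cone of densities comes from [LSV], and the distortion computation for large parameters from [BQT]. From [W] I keep the drift $a$, the construction of $h_\omega$, identity (4), concentration for inverse orbits, and the tilting argument on geometric and factorial grids. Changing time by a compensator is classical for point processes (Meyer, Papangelou). No dynamical result is quoted in the proofs.

### Standard tools

We use Birkhoff's theorem, martingale convergence and optional stopping. From regular variation we use uniform convergence, Potter's bounds and Karamata's theorems [BGT, Chapter 1]. We also use three martingale facts, in which $(\xi_j)$ are martingale differences.

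- *Azuma.* If $|\xi_j|\le K$, then $P(|\xi_1+\dots+\xi_m|>x)\le2e^{-x^2/(2mK^2)}$.
- *Lévy.* If $E_j\in\mathcal F_{j+1}$, then almost surely $E_j$ occurs infinitely often if and only if $\sum P(E_j\mid\mathcal F_j)=\infty$.
- *Burkholder–Rosenthal* [HH, Theorem 2.11]. If $\xi_j$ is $\mathcal F_{j+1}$-measurable, $E[\xi_j\mid\mathcal F_j]=0$ and $m\ge2$, then
$$E\max_l\Big|\sum_{j\le l}\xi_j\Big|^m\le K_m\Big\{E\Big(\sum_jE[\xi_j^2\mid\mathcal F_j]\Big)^{m/2}+\sum_jE|\xi_j|^m\Big\}.$$

## 2. The escape profile

Let $\phi_s$ and $\psi(x)=(1+x)/2$ be the inverse branches of $T_s$. Note that $\phi_s(x)$ is nondecreasing in both $x$ and $s$. Put
$$q_m(u)=\phi_{s_{-m}}\circ\dots\circ\phi_{s_{-1}}(u),\qquad \bar q_m(u)=\mathbb Eq_m(u).$$

Assume $\alpha=\min\operatorname{supp}\pi\in(0,1)$. The ratio $a(\lambda x)/a(x)$ is the mean of $\lambda^s$ under the law $(2x)^sd\pi(s)/a(x)$. This law concentrates at $\alpha$ as $x\downarrow0$, so $a$ is regularly varying with index $\alpha$. By Karamata's theorem, $\Phi\sim1/(\alpha a)$. Hence $G$ is regularly varying at infinity with index $-r<-1$, and
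$$w(u)\sim\frac{u\Phi(u)}{r-1}\sim\frac{u}{(1-\alpha)a(u)}.\tag{1}$$

**Lemma 2.** *Fix $\varepsilon>0$. For all small $u$ and all $m\ge0$, with $R=\Phi(u)+m$,*
$$\mathbb P\big(|q_m(u)/G(R)-1|>\varepsilon\big)\le e^{-R^{1/4}}.$$
*Consequently, as $u\downarrow0$, we have $\bar q_m(u)\sim G(\Phi(u)+m)$ uniformly in $m$, and $\sum_m\bar q_m(u)\sim w(u)$.*

*Proof.* If $y=\phi_s(x)$, then $x/y=1+(2y)^s$. So as $x\downarrow0$, uniformly in $s\in[\alpha,B]$,
$$\Phi(y)-\Phi(x)\sim\frac{\log(x/y)}{a(x)}\sim\frac{(2x)^s}{a(x)}.$$
The right side has $\pi$-mean $1$. It is at most $(2x)^\alpha/a(x)$, which is slowly varying.

Fix $\delta>0$. For small $u$, the increment $\Phi(q_{i+1})-\Phi(q_i)$ therefore has conditional mean within $\delta$ of $1$, and lies in $[0,\Phi(q_i)^{1/6}]$. By induction, $\Phi(q_i)\le\Phi(u)+iR^{1/3}\le R^2$ for $i\le m$, and these increments are at most $R^{1/3}$. Azuma's inequality gives
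$$\mathbb P\big(|\Phi(q_m)-R|>2\delta R\big)\le2e^{-\delta^2R^{1/3}/2}.$$
Take $\delta$ small and apply the regularly varying function $G$. The statements about means follow because $q_m\le1$ and $e^{-R^{1/4}}=o(G(R))$. ∎

For any $\pi$ with $\pi((0,1))>0$, it follows that
$$\sum_m(m+1)^\delta\,\bar q_m(1)<\infty\quad\text{for some }\delta\in(0,1).\tag{2}$$
Indeed, choose $\alpha\in(0,1)$ with $\pi((0,\alpha])>0$ and replace each $s_i$ by $\max(s_i,\alpha)$. This can only increase $q_m$. Then use $\bar q_{m+k}(1)\le\bar q_m(\phi_B^k(1))$ with $k$ large and fixed, and apply Lemma 2.

## 3. Excursions and invariant measures

In this section $\pi$ is any probability on $(0,B]$. The transfer operators are
$$\mathcal L_sf=\phi_s'\cdot f\circ\phi_s+\tfrac12f\circ\psi,\qquad\mathcal L=\int\mathcal L_s\,d\pi(s).$$
Let $\mathcal C$ be the cone of nonincreasing $f\ge0$ on $(0,1]$ for which $x^{B+1}f(x)$ is nondecreasing.

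*Each of the two terms of $\mathcal L_s$ preserves $\mathcal C$.* For the second term, note that $x/\psi(x)$ increases. For the first, put $y=\phi_s(x)$ and $t=(2y)^s$. Then $\phi_s'(x)=1/(1+(1+s)t)$ decreases, while
$$(x/y)^{B+1}\phi_s'(x)=\frac{(1+t)^{B+1}}{1+(1+s)t}$$
increases, because $s\le B$.

Nonzero elements of $\mathcal C$ are positive. Probability densities in $\mathcal C$ satisfy $f\le1/x$ and are uniformly Lipschitz away from $0$. Every $f\in\mathcal C$ satisfies
$$(1+z)^{-B-1}f(1/2)\le f(\psi(z))\le f(1/2).\tag{3}$$
We will repeatedly use the identity
$$\int_0^u\mathcal L_sf=\int_0^{\phi_s(u)}f+\int_{1/2}^{(1+u)/2}f.\tag{4}$$

Let $n_0=0$, and let $n_1<n_2<\cdots$ be the times $n\ge1$ with $X_{n-1}>1/2$. They are finite, since $T_s\ge T_B>\mathrm{id}$ on $(0,1/2]$. *Excursion $j$* consists of the times $n_j\le n<n_{j+1}$. The *symbolic past* is
$$\mathcal F_j=\sigma(n_1,\dots,n_j;\ s_0,\dots,s_{n_j-1}).$$

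**Lemma 3.** *Under $\mathbf P$, given $\mathcal F_j$, the parameters $(s_{n_j+i})_{i\ge0}$ are iid with law $\pi$ and independent of $X_{n_j}$. The point $X_{n_j}$ has a conditional density $f_j$ with*
$$(1+z)^{-B-1}\gamma_j\le f_j(z)\le\gamma_j,\qquad\text{where }\ \gamma_j:=f_j(0+)\in[1,2^{B+1}].$$
*Moreover, every event invariant under $(X_0,s_0,s_1,\dots)\mapsto(X_1,s_1,s_2,\dots)$ has probability $0$ or $1$.*

*Proof.* We have $f_0=1$. For $j\ge1$, the symbolic past specifies a composition $\Psi$ of inverse branches with $X_0=\Psi(\psi(X_{n_j}))$. It places no condition on later parameters. All branches are full, so $f_j$ is proportional to $\Psi'\circ\psi$. Since $\Psi'\in\mathcal C$, the bounds follow from (3) and $\int f_j=1$.

The map $\Psi\circ\psi$ contracts by at least $2^{-j}$, so the $\mathcal F_j$ generate $\sigma(X_0,s_0,s_1,\dots)$. An invariant event $E$ satisfies $\mathbf P(E\mid\mathcal F_j)\ge2^{-B-1}\mathbf P(E)$. Letting $j\to\infty$ gives $\mathbf 1_E\ge2^{-B-1}\mathbf P(E)$ almost surely, so $\mathbf P(E)\in\{0,1\}$. ∎

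**Proof of Proposition 1.** *Existence.* Suppose $\pi((0,1))>0$. Iterating (4) gives $\int_0^u\mathcal L^n1\le\sum_m\bar q_m(u)$, which tends to $0$ with $u$ by (2). So the Cesàro means of $\mathcal L^n1$ are precompact in $L^1$. Any limit is a stationary density $h\in\mathcal C$.

*Uniqueness and necessity.* By Lemma 3, any absolutely continuous stationary probability is ergodic, and its Birkhoff limits hold $\mathbf P$-almost surely. It is therefore the weak limit of these Cesàro means. So it is unique, and its density $h$ lies in $\mathcal C$.

Iterating (4) from $u=1$ now gives $1\ge\frac12h(1)\sum_m\bar q_m(1)$. This is impossible if $\pi((0,1))=0$, because then $q_m(1)\ge\phi_1^m(1)\ge1/(1+2m)$.

*The measures $\mu_\omega$.* For each $x$, the sequence $\mathcal L_{s_{-1}}\cdots\mathcal L_{s_{-m}}h(x)$ is a martingale bounded by $1/x$. By equicontinuity, it converges almost surely, locally uniformly in $x$, to some $h_\omega\in\mathcal C$ with $\mathbb Eh_\omega=h$.

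By Fatou's lemma $\int h_\omega\le1$. This integral has mean $1$, so it equals $1$ almost surely. Scheffé's lemma gives convergence in $L^1$, and hence $\mathcal L_{s_0}h_\omega=h_{\sigma\omega}$. ∎

## 4. The means: proof of (i) and (v)

In Sections 4–7 we assume the hypotheses of Theorem A. Changing finitely many radii is harmless, so assume $u_n\le1/4$. For $t\ge0$ put
$$u(t)=u_{\lfloor t\rfloor+1},\qquad I(t)=tu(t),\qquad D(t)=\Phi(u(t)),\qquad M(t)=\gamma\int_0^tw(u(v))\,dv.$$
The functions $D$ and $M$ are regularly varying, with positive indices $g\alpha$ and $\rho$. By (1) and Karamata's theorem,
$$M(t)\sim\frac{\gamma\,t\,w(u(t))}{\rho}\sim\frac{\gamma\,I(t)D(t)}{\rho(r-1)}.\tag{5}$$

**Proof of (i).** Put $\chi(\omega)=h_\omega(1/2)/2\in[0,1]$, which has mean $\gamma$. Iterating (4) and using (3),
$$\bar\mu[0,u]=(1+O(u))\,\gamma\sum_m\bar q_m(u),\qquad \mu_\omega[0,u]=(1+O(u))\sum_m\chi(\sigma^{-m-1}\omega)\,q_m(u).$$
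The remainders after $m$ steps vanish in the limit, since they decrease and have mean at most $\bar\mu[0,\phi_B^m(u)]$. Lemma 2 now gives $\bar\mu[0,u]\sim\gamma w(u)$, so $M_N\sim M(N)$.

Let $\chi_u(\omega)$ be the average of the numbers $\chi(\sigma^{-m-1}\omega)$, $m\ge0$, with weights proportional to $G(\Phi(u)+m)$. The normalized weights decrease in $m$, and the largest tends to $0$ with $u$. By Birkhoff's theorem and summation by parts, $\chi_u\to\gamma$ almost surely.

The exceptional probabilities in Lemma 2, summed over $m$, decay faster than any power of $u$. By Borel–Cantelli, almost surely
$$\mu_\omega[0,1/k]\sim\chi_{1/k}(\omega)\,w(1/k),\qquad \mu_{\sigma^n\omega}[0,u_n]\sim\chi_{u_n}(\sigma^n\omega)\,w(u_n).$$
The first relation and monotonicity give $\mu_\omega[0,u]\sim\gamma w(u)$.

For the second, put $\varepsilon_n=|\chi_{u_n}(\sigma^n\omega)-\gamma|\le1$. Apply Birkhoff's theorem to $\sup_{u\le\delta}|\chi_u-\gamma|$, whose mean tends to $0$ with $\delta$. This gives $\sum_{n\le N}\varepsilon_n=o(N)$.

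In the sum $\sum_{n\le N}\varepsilon_nw(u_n)$, the terms with $n\le\delta N$ contribute $O(\delta^\rho M_N)$, and the others contribute $o(M_N)$. Letting $\delta\downarrow0$ gives $Q_N\sim M_N$. ∎

**Proof of (v).** Under (RV), Karamata's Abelian theorem for Laplace transforms gives
$$a(x)\sim(2x)^\alpha C_0\Gamma(\kappa_0+1)/b(\log(1/x)).$$
With (1) and (5), this gives both asymptotic formulas.

Put $v_n=u_nI_n^{-r}=n^{-1}I_n^{-(1-\alpha)/\alpha}$. Both $\log(1/v_n)$ and $\log(1/u_n)$ are of order $\log n$. Hence $\Phi(v_n)\asymp I_n\Phi(u_n)\asymp M_n$, and so $G(M_n)\asymp v_n$. ∎

## 5. The time change

Let $V_j(u)$ be the number of visits to $[0,u]$ during excursion $j$. We first round it to make it $\mathcal F_{j+1}$-measurable.

For $n$ in excursion $j$, we have $X_n=F(X_{n_{j+1}-1})$. Here $X_{n_{j+1}-1}\in(1/2,1]$, and $F$ is a composition of left inverse branches specified by $\mathcal F_{j+1}$. Put $\hat X_n=F(1)$. Let $\hat V_j(u)$ count the $n$ in excursion $j$ with $\hat X_n\le u$.

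With $t=(2\phi_s(x))^s\le1$,
$$\frac{x\phi_s'(x)}{\phi_s(x)}=\Big(1+\frac{st}{1+t}\Big)^{-1}\le(1+t)^{-\alpha/2}=\Big(\frac{\phi_s(x)}x\Big)^{\alpha/2}.$$
By the chain rule, $xF'(x)/F(x)\le(F(x)/x)^{\alpha/2}$. Integrating against $dx/x$ over $[1/2,1]$ gives
$$0\le\log(\hat X_n/X_n)\le\min\{1,(2\hat X_n)^{\alpha/2}\}.$$
So $\hat X_n/X_n\to1$ uniformly as $X_n\to0$. In particular, for each $\lambda>1$ and all small $u$,
$$V_j(u/\lambda)\le\hat V_j(u)\le V_j(u).\tag{6}$$

**Lemma 4.** *As $u\downarrow0$, uniformly in $j$, in $y\ge0$ and in the past,*
$$\mathbf P(\hat V_j(u)>y\mid\mathcal F_j)=(1+o(1))\,\gamma_j\,G(\Phi(u)+y).$$

*Proof.* Let $m=\lfloor y\rfloor$. Then $V_j(u)>y$ exactly when $X_{n_j}\le\phi_{s_{n_j}}\circ\dots\circ\phi_{s_{n_j+m-1}}(u)$. By Lemma 3, this has conditional probability $(1+O(u))\gamma_j\bar q_m(u)$. So Lemma 2 gives the formula for $V_j$.

It passes to $\hat V_j$ by (6) on letting $\lambda\downarrow1$, because $\Phi(u/\lambda)+y\le\lambda(\Phi(u)+y)$ for small $u$. ∎

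To leading order, the past enters only through the number $\gamma_j$. We absorb it into the clock
$$\tau_j=\gamma^{-1}\sum_{i<j}\gamma_i .$$
The increments of this clock lie between two positive constants, so $\tau_j\asymp j$ deterministically.

**Lemma 5.** *Almost surely, $\tau_j\sim n_j\sim n_{j+1}$.*

*Proof.* For $i\ge1$, we have $V_i(\varepsilon)>0$ exactly when $X_{n_i-1}\in(1/2,(1+\varepsilon)/2]$. As $\varepsilon\downarrow0$, this interval has $\bar\mu$-measure $(1+o(1))\gamma\varepsilon$.

Let $K_j$ count the $i<j$ with $\hat V_i(\varepsilon)>0$. By Birkhoff's theorem and (6), every limit point of $K_j/n_j$ is $(1+o(1))\gamma\varepsilon$. The same is true of $K_j/\tau_j$, by Lemma 4 with $y=0$ and the strong law for bounded martingale differences. Letting $\varepsilon\downarrow0$ gives $\tau_j\sim n_j$. Finally, $\tau_{j+1}\sim\tau_j$. ∎

Define the time-changed count by
$$R_j=\hat V_j(u(\tau_j)),\qquad S(t)=\sum_{j:\ \tau_j<t}R_j.$$
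Each $R_j$ is $\mathcal F_{j+1}$-measurable. Since $\gamma_j=\gamma(\tau_{j+1}-\tau_j)$, Lemma 4 becomes
$$\boxed{\ \mathbf P(R_j>y\mid\mathcal F_j)=(1+o(1))\,\gamma\int_{\tau_j}^{\tau_{j+1}}G(D(v)+y)\,dv\ }\tag{7}$$
as $j\to\infty$, uniformly in $y\ge0$ and in the past. When these integrals are summed over $\tau_j<t$, they join into one integral with a deterministic integrand. For example, integrating over $y$ gives, uniformly,
$$\sum_{\tau_j<t}\mathbf E[R_j\mid\mathcal F_j]=(1+o(1))M(t),\qquad\text{and so}\qquad\mathbf ES(t)\sim M(t).\tag{8}$$
The initial terms here are bounded, by (2) and Lemma 3.

**Reduction to $S$.** Write $S^\lambda$ for the sum built from the radii $\lambda u_n$. By Lemma 5, almost surely $n/\tau_j\to1$ and $u_n/u(\tau_j)\to1$, uniformly over $n$ in excursion $j$. Also $\hat X_n/X_n\to1$ as $X_n\to0$. Hence for $1<\lambda\le2$, almost surely,
$$S^{1/\lambda}(N/\lambda)-O(1)\le C_N\le S^\lambda(\lambda N)+O(1),\tag{9}$$
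where $O(1)$ is random but independent of $N$.

Replacing $u$ by $\lambda u$ multiplies $M$ asymptotically by $\lambda^{1-\alpha}$, and multiplies $c_\pm$ by $\lambda$. It does not affect the convergence of $\Sigma$ or $\sum u_n$, nor whether $I\to\infty$. Since $d$ is continuous, we may let $\lambda\downarrow1$. **It therefore suffices to prove (ii) and (iii) for $S(t)/M(t)$.**

## 6. The strong law: proof of (ii)

Put $p(t)=tG(M(t))$. Then $\Sigma<\infty$ if and only if $\sum_kp(2^k)<\infty$. This holds when $g<1$, since then $r\rho>1$.

By (5), $p\asymp I\,G(ID)/G(D)$. Potter's bounds, with exponent error $\min(1,r-1)$, give
$$p(t)\gtrsim\min\{1,I(t)^{-r}\}.\tag{10}$$

**Suppose $\Sigma<\infty$.** Then $p\to0$, so $I\to\infty$ and $I^{-r}\lesssim p$.

Consider the block $N\le j<2N$, where $N=2^k$ is large, and evaluate $M,D,I,p$ at $N$. By (7), $\mathbf P(R_j>y\mid\mathcal F_j)\lesssim G(D+y)$ on this block. Write $R_j/M=Y_j+Y_j'$, with $Y_j=\min(R_j/M,1)$.

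Fix $1<\theta<\min(2,r)$, and put $m=2r/(\theta-1)>2r$. Summing over the block and using Karamata's theorem,
$$\begin{aligned}
\sum_j\mathbf E[Y_j'\mid\mathcal F_j]&\lesssim\frac NM\int_M^\infty G(y)\,dy\lesssim p,\\
\sum_j\mathbf E[Y_j^m\mid\mathcal F_j]&\lesssim\frac N{M^m}\int_0^My^{m-1}G(y)\,dy\lesssim p,\\
\sum_j\mathbf E[Y_j^2\mid\mathcal F_j]&\lesssim\frac N{M^\theta}\int_0^\infty y^{\theta-1}G(D+y)\,dy\lesssim\frac{ND^\theta G(D)}{M^\theta}\lesssim I^{1-\theta}.
\end{aligned}$$
The last line uses $Y_j^2\le(R_j/M)^\theta$.

Apply the Burkholder–Rosenthal inequality to the centred $Y_j$, and the first-moment bound to the centred $Y_j'$. By Markov's inequality, for each $\varepsilon>0$,
$$\mathbf P\Big(\max_{N\le l<2N}\Big|\sum_{j=N}^l\big(R_j-\mathbf E[R_j\mid\mathcal F_j]\big)\Big|>\varepsilon M\Big)\lesssim_\varepsilon I^{-r}+p\lesssim p.$$
This is summable in $k$, and $\sum_{i\le k}M(2^i)\lesssim M(2^k)$. Borel–Cantelli and (8) give $S(t)\sim M(t)$ almost surely.

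**Suppose $\Sigma=\infty$ and $\sum u_n=\infty$.** For each fixed $K$, formula (7) gives, for large $j$,
$$\mathbf P(R_j>KM(\tau_j)\mid\mathcal F_j)\gtrsim_K\min\{u(j),G(M(j))\}.$$
If the right side is not summable, Lévy's lemma gives $\limsup S/M=\infty$.

Suppose it were summable. Then $\min\{I(2^k),p(2^k)\}\to0$, so by (10) the sequence $I(2^k)$ has no limit point in $(0,\infty)$. Its consecutive ratios are bounded above and below, so $I\to0$ or $I\to\infty$.

Recall that $M\asymp ID$ and $u=G(D)$. If $I\to0$, the minimum is eventually $u(j)$. If $I\to\infty$, it is eventually $G(M(j))$. Either case contradicts our assumption.

**Suppose $\sum u_n<\infty$.** By (7), $\sum_j\mathbf P(R_j>0)<\infty$, so $S$ is bounded almost surely. ∎

## 7. Small counts: proof of (iii) and (iv)

Let $g=1$, and put $\beta=\beta(t)=r\gamma I(t)$. By (5), $M(t)\sim\beta D(t)/(r-1)$.

The index $\nu(t)=\min\{j:\tau_j\ge t\}$ is a bounded stopping time, and $S(t)$ is measurable with respect to $\mathcal G_t=\mathcal F_{\nu(t)}$. For $t'<t$ put
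$$Z=Z(t',t)=\frac{S(t)-S(t')}{M(t)}.$$
In the next two lemmas, $t'\to\infty$ and $t/t'\to\infty$. All estimates are uniform in the past.

**Lemma 6.** *For each fixed $\eta>0$,*
$$\mathbf E[e^{-\eta\beta Z}\mid\mathcal G_{t'}]=\exp\{-(1+o(1))\,\beta\Lambda(\eta)\}.$$

*Proof.* Put $\kappa=(r-1)\eta$ and $\Delta=(r-1)M(t)/\beta\sim D(t)$. Then $\eta\beta Z=\sum_j\kappa R_j/\Delta$, where $j$ ranges over $\nu(t')\le j<\nu(t)$.

Let $e_j=\mathbf E[e^{-\kappa R_j/\Delta}\mid\mathcal F_j]$. By optional stopping,
$$\mathbf E\Big[e^{-\eta\beta Z}\prod_je_j^{-1}\,\Big|\,\mathcal G_{t'}\Big]=1.$$
So it suffices to show that $-\sum_j\log e_j=(1+o(1))\beta\Lambda(\eta)$ uniformly.

We have $1-e_j=\int_0^\infty\kappa e^{-\kappa y}\,\mathbf P(R_j>y\Delta\mid\mathcal F_j)\,dy$, which tends to $0$ uniformly. Hence (7) gives
$$-\sum_j\log e_j=(1+o(1))\,\gamma\int_{t'+O(1)}^{t+O(1)}\int_0^\infty\kappa e^{-\kappa y}G(D(v)+y\Delta)\,dy\,dv.$$

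The range $v\le\delta t$ contributes at most $\kappa M(\delta t)/\Delta\sim\eta\delta^\alpha\beta$. For $v=xt$ with $\delta\le x\le2$, the ratio $G(D(v)+y\Delta)/u(t)$ is bounded and tends to $(x^\alpha+y)^{-r}$. Use dominated convergence and then let $\delta\downarrow0$. The sum is asymptotic to
$$\gamma I(t)\int_0^\infty\kappa e^{-\kappa y}\int_0^1(x^\alpha+y)^{-r}\,dx\,dy.$$
Substituting $z=y/x^\alpha$ turns the inner integral into $r\int_y^\infty z^{-1}(1+z)^{-r}dz$. By Fubini's theorem, the whole expression equals $\beta\Lambda(\eta)$. ∎

**Lemma 7.** *Fix $0<x<1$.*

*(a) If $\beta\to\infty$, then $\mathbf P(Z\le x\mid\mathcal G_{t'})=\exp\{-(1+o(1))\beta h_r(x)\}$.*

*(b) If $\beta$ stays bounded, this probability is eventually bounded below by a positive constant.*

*Proof.* All probabilities are conditional on $\mathcal G_{t'}$.

(a) The upper bound is Chernoff's inequality with Lemma 6. For the lower bound, fix $0<x'<x$, choose $\eta$ with $\Lambda'(\eta)=x'$, and tilt the law by $e^{-\eta\beta Z}$.

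For $|\theta|<\eta$, the tilted mean of $e^{\theta\beta Z}$ is $\exp\{\beta(\Lambda(\eta)-\Lambda(\eta-\theta)+o(1))\}$. Chernoff's inequality with small $\theta$ of either sign shows that $|Z-x'|\le x-x'$ with tilted probability tending to $1$. Undoing the tilt on this event,
$$\mathbf P(Z\le x)\ge\exp\{-\beta(\Lambda(\eta)-\eta(2x'-x)+o(1))\}.$$
Now let $x'\uparrow x$.

(b) If $\beta\le K$, Jensen's inequality and Lemma 6 give, eventually,
$$\mathbf P(Z\le x)+e^{-\eta Kx}\ge\mathbf Ee^{-\eta KZ}\ge\big(\mathbf Ee^{-\eta\beta Z}\big)^{K/\beta}\ge e^{-2K\Lambda(\eta)}.$$
Since $\Lambda(\eta)=o(\eta)$, we can fix $\eta$ with $2\Lambda(\eta)<\eta x$. ∎

**Lower bound in (iii).** Let $0<x<d(c_-)$. Then $\beta\to\infty$ and $r\gamma c_-h_r(x)>1$. Fix $\lambda>1$, and take $t=\lambda^k$ and $t'=\sqrt t$.

Since $\log\log t\sim\log k$, Lemma 7(a) shows that the probabilities $\mathbf P(S(\lambda^k)\le xM(\lambda^k))$ are summable. Borel–Cantelli and the monotonicity of $S$ give $\liminf S/M\ge x\lambda^{-\alpha}$. Let $\lambda\downarrow1$ and $x\uparrow d(c_-)$.

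**Upper bound in (iii).** By (8) and Fatou's lemma, $\liminf S/M$ has mean at most $1$. We prove the almost sure bound directly.

Take any deterministic sequence with $t_k\ge k^{3r}t_{k-1}$ and $t_0\ge1$, and put $Z_k=Z(t_{k-1},t_k)$. By (8) and Potter's bounds, $\mathbf ES(t_{k-1})/M(t_k)\lesssim k^{-2}$. Hence
$$S(t_k)/M(t_k)-Z_k\to0\quad\text{almost surely}.\tag{11}$$
By Lévy's lemma, $\liminf S/M\le x$ almost surely whenever
$$\sum_k\mathbf P(Z_k\le x\mid\mathcal G_{t_{k-1}})=\infty\quad\text{almost surely}.\tag{12}$$
We verify (12) in three cases.

- If $I\not\to\infty$, choose the $t_k$ so that $\beta(t_k)$ is bounded. Lemma 7(b) gives (12) for every $x>0$, so the lower limit is $0$.
- If $I\to\infty$ and $c_+<\infty$, take $t_k=(k!)^{3r}$ and $d(c_+)<x<1$. Then $\log\log t_k\sim\log k$ and $r\gamma c_+h_r(x)<1$. By Lemma 7(a), the terms of (12) eventually exceed $1/k$.
- If $c_+=\infty$, take any $x>1$. By (8), $\mathbf E[Z_k\mid\mathcal G_{t_{k-1}}]\le1+o(1)$, so Markov's inequality gives (12).

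This proves (iii). ∎

**Proof of (iv).** Here $0<g\le1$. Suppose $I_n\to\infty$. For every $x<1$, we have $\mathbf P(S(t)\le xM(t))\to0$. This follows from Section 6 if $g<1$, and from Lemma 7(a) with $t'=\sqrt t$ if $g=1$.

Apply this to $S^{1/\lambda}$ in (9), with $\lambda$ close to $1$. We get $\mathbf P(C_N\le xM_N)\to0$ for every $x<1$. By absolute continuity, the same holds under $\bar{\mathbf P}$. Since $\bar{\mathbf E}C_N=M_N$,
$$\bar{\mathbf E}|C_N/M_N-1|=2\,\bar{\mathbf E}(1-C_N/M_N)^+\to0.$$

Suppose instead that $I_n\not\to\infty$, so that $g=1$. Choose $t_k$ as in the first case above. Apply (11) and Lemma 7(b) to the radii $2u_n$, with $x=1/8$.

For $N_k=\lfloor t_k/2\rfloor$, the normalizer of these radii at $t_k$ is asymptotic to $2M_{N_k}$. So (9) with $\lambda=2$ gives
$$\liminf_k\mathbf P(C_{N_k}\le M_{N_k}/2)>0.$$
Since $h\ge h(1)>0$, the same holds under $\bar{\mathbf P}$. This rules out $L^1$ convergence, and completes the proof of Theorem A. ∎

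## 8. Targets away from zero: proof of Theorem B

We derive a covariance bound of Gouëzel's type [G] from a scalar renewal equation. At each step we remove the largest possible constant from a decreasing density, in the spirit of splitting for Markov chains.

Let $\delta$ be as in (2), write $\bar q_n=\bar q_n(1)$, and let $\|\cdot\|$ be the supremum norm on $[d_0,1]$.

**Step 1: the remaining mass.** Let $0\le f\le1$ be nonincreasing. Define
$$\varphi_0=f,\qquad\theta_n=(\mathcal L\varphi_n)(1),\qquad\varphi_{n+1}=\mathcal L\varphi_n-\theta_n,\qquad m_n=\int_0^1\varphi_n.$$
Each $\varphi_n$ is nonnegative and nonincreasing, so $\|\varphi_n\|\le m_n/d_0$. Also $\theta_n=m_n-m_{n+1}$.

Since $\phi_s(1)=1/2$ and $\phi_s'(1)=1/(2+s)$, we have $\varphi_n(1/2)\le(B+2)\theta_n$. Iterating (4) from $u=1$ therefore gives
$$m_n\le\bar q_n+(B+2)\sum_{k<n}\theta_k\,\bar q_{n-1-k}.$$
Sum over $n$, using $\sum\theta_k\le1$ and (2). This gives $\sum m_n\lesssim1$, and hence $\sum(k+1)\theta_k\lesssim1$.

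Now multiply by $(n+1)^\delta\le(k+2)(n-k)^\delta$ and sum again. This gives $\sum(n+1)^\delta m_n\lesssim1$. As $m_n$ decreases, $m_n\lesssim(n+1)^{-1-\delta}$, uniformly in $f$.

**Step 2: renewal.** Put $U_n=\mathcal L^n1$ and $U_{-1}=0$. Induction and summation by parts give
$$\mathcal L^nf=\varphi_n+\sum_{k<n}\theta_kU_{n-1-k}=m_0U_n+\varphi_n-\sum_{k=0}^nm_k(U_{n-k}-U_{n-k-1}).\tag{13}$$
For $f=1$, this says that
$$m(z)\sum_nz^n(U_n-U_{n-1})=\sum_nz^n\varphi_n,\qquad\text{where }m(z)=\sum_nm_nz^n.$$
In this case $(1-z)m(z)=1-\sum_k\theta_kz^{k+1}$, with $\sum\theta_k=1$ and $\theta_0>0$. Also $m(1)>0$. So $m$ has no zero in the closed unit disc.

The weighted Wiener lemma states that if a power series has $\sum(n+1)^\delta|a_n|<\infty$ and no zero in the closed unit disc, then its reciprocal has the same summability. Therefore
$$\sum_n(n+1)^\delta\|U_n-U_{n-1}\|<\infty.$$
The Cesàro limit of $U_n$ is $h$, so $\|U_n-h\|\lesssim n^{-\delta}$. For general $f$, (13) and Step 1 now give
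$$\Big\|\mathcal L^nf-U_n\int f\Big\|\le\varepsilon_n,\tag{14}$$
where $\sum\varepsilon_n<\infty$ and $\varepsilon_n$ does not depend on $f$.

**Step 3: the variance.** Put $p_i=\bar\mu(A_i)\asymp|A_i|$ and $E_N=\sum_{i\le N}p_i$. Up to endpoints, $h\mathbf 1_{A_i}$ is a difference of two nonincreasing functions with values in $[0,1/d_0]$. Apply (14) to both, subtract, and integrate over $A_j$. For $i<j$, under $\bar{\mathbf P}$,
$$\big|\operatorname{Cov}(\mathbf 1_{A_i}(X_i),\mathbf 1_{A_j}(X_j))\big|\lesssim p_j\big(\varepsilon_{j-i}+p_i(j-i)^{-\delta}\big).$$
For large $N$ and $j\le N$, splitting at $j-i=E_N$ gives $\sum_{i<j}p_i(j-i)^{-\delta}\lesssim E_N^{1-\delta}$. So the visit count has variance $O(E_N^{2-\delta})$.

Under $\mathbb P(d\omega)\mu_\omega(dx)$, the orbit has law $\bar{\mathbf P}$, and $\sum_{n\le N}\mu_{\sigma^n\omega}(A_n)$ is the conditional mean of the count given $\omega$. It therefore obeys the same variance bound.

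Fix $\lambda>1$. Apply Chebyshev's inequality and Borel–Cantelli to both sums, at the first $N$ with $E_N\ge\lambda^k$. Interpolate by monotonicity and let $\lambda\downarrow1$. Since $\bar\mu$ is equivalent to Lebesgue measure, Theorem B follows. ∎
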